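\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{A Note on the Gol\'e--Karidi Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gol\'e and Karidi
that a certain graded nilpotent Lie group carries strictly abnormal
minimizers which are normal in no subgroup. These curves lie over
parabolas. They are not normal because a polynomial of degree two cannot
divide a nonzero constant. Their minimality, originally deduced from a
theorem of Liu and Sussmann, follows from one integration by parts and two
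uses of the Cauchy--Schwarz inequality. We also obtain an explicit length
below which every arc is the unique shortest path.
\end{abstract}

\section{Introduction}

This note concerns the basic example showing that the geodesics of a Carnot
group need not solve the Hamiltonian geodesic equations.

Let $D$ be a left invariant distribution on a Lie group $G$, with a left
invariant inner product. An absolutely continuous curve is
\emph{horizontal} if its velocity is in $D$ almost everywhere. It is a
\emph{minimizer} if each time has a neighborhood all of whose subintervals
give shortest horizontal paths between their endpoints. A minimizer is
\emph{normal} or \emph{abnormal}, possibly both (Definitions
\ref{Dabnormal} and \ref{Dnormal}). An abnormal curve which is not normal is
\emph{strictly abnormal}.

Montgomery \cite{Mo} found the first strictly abnormal minimizer. Gol\'e and
Karidi \cite[Theorem 3.2]{GK} then found such curves in a graded nilpotent
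group of dimension six, and showed that they do not become normal in any
subgroup. Their proof has two substantial parts. To exclude a normal lift,
they differentiate and eliminate repeatedly between the normal and abnormal
equations, until an equation of degree seven appears. For minimality they
quote the theorem of Liu and Sussmann on regular abnormal extremals
\cite[Theorem 5]{LS}. General results of this kind are also obtained from
the second variation, by Agrachev and Sarychev \cite{AS} and recently by
Boarotto \cite{Bo}.

We prove the whole theorem of Gol\'e and Karidi (Theorem \ref{Tmain}) by
calculus. The elimination is replaced by a single integration (Proposition
\ref{Pnormal}). The theorem of Liu and Sussmann is replaced by three
one-line estimates on plane curves (Proposition \ref{Pplane}). No result on
minimizers is quoted, not even their existence or the Maximum Principle.
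The conclusion is also more precise, since it includes a length of
minimality which is explicit and the same all along the curve.

Several of the ideas are borrowed. The polynomial $Q$ of Section
\ref{Seqns} is one of the extremal polynomials of Le Donne, Leonardi, Monti
and Vittone \cite{LLMV}, and the description of the abnormal curves by
parabolas is a case of their theory. The plan of Proposition \ref{Pplane}
is to use a constraint $\int P^2dx=0$ to bound $\max|P|$ along a
competitor. It goes back to the direct treatment by Liu and Sussmann of
their three-dimensional example \cite{LS}. The same constraint, for curved
sets $\{P=0\}$, is used in \cite{CJ,So}. The closest recent argument is that
of Cavallucci, Le Donne and Nicolussi Golo \cite{CLN}, who treat harder,
nonsmooth examples. They build an approximate calibration for each
competitor and estimate $\int P^2$ near a peak of $|P|$. Here we instead
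measure a competitor by one number, the $L^2$ distance from its velocity to
the unit tangent field of the translates of the parabola. We then need no
normal form, no family of calibrations and no peak estimate.

The other theorem of \cite{GK}, on 2-step groups, is independent of this
one. It already has a short proof (see \cite[Section 3]{LMOPV}), and we do
not discuss it.

\section{Abnormal and Normal curves over a parabola}
\label{Seqns}

Let $\g$ be the Lie algebra with basis $e_1,\dots,e_6$ whose nonzero
brackets are, up to antisymmetry,
\[
[e_1,e_2]=e_3,\qquad [e_1,e_3]=e_4,\qquad
[e_2,e_3]=e_5,\qquad [e_1,e_4]=e_6 .
\]
Let $G$ be its simply connected group, and let $D$ have the orthonormal
frame $e_1,e_2$. We use the global coordinates
$\exp(z_3e_3+\dots+z_6e_6)\exp(xe_1)\exp(ye_2)$ on $G$. Since
$e_3,\dots,e_6$ commute and
\[
e^{x\ad e_1}e^{y\ad e_2}e_1
=e_1-ye_3-xye_4-\tfrac12y^2e_5-\tfrac12x^2ye_6 ,
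\]
the frame of $D$ is
\begin{equation}\label{Eframe}
e_1=\partial_x-y\,\partial_{z_3}-xy\,\partial_{z_4}
-\tfrac12y^2\,\partial_{z_5}-\tfrac12x^2y\,\partial_{z_6},
\qquad e_2=\partial_y .
\end{equation}
A horizontal curve therefore has velocity $\dot xe_1+\dot ye_2$, and its
length is the Euclidean length of its projection $(x,y)$. Dots denote
derivatives in time, and primes derivatives in $x$.

In this section $f$ is a polynomial of degree exactly two. A curve in $G$
\emph{lies over the parabola} if $y=f(x)$ along it.

\begin{lemma}\label{Lconstraint}
The integral of $(y-f(x))^2dx$ along a horizontal curve depends only on
its endpoints in $G$.
\end{lemma}

\begin{proof}
This form is the exact form $f(x)^2dx$ plus a linear combination of
$y\,dx$, $xy\,dx$, $\frac12y^2dx$ and $\frac12x^2y\,dx$. By \eqref{Eframe},
these four agree on $D$ with $-dz_3,\dots,-dz_6$.
\end{proof}

Let $p_x,p_y,p_3,\dots,p_6$ be the canonical momenta on $T^*G$. The
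Hamiltonians of $e_1,e_2$ are
\[
h_1=p_x-p_3y-p_4xy-\tfrac12p_5y^2-\tfrac12p_6x^2y,\qquad h_2=p_y .
\]
Write $\vec h_1,\vec h_2$ for their Hamiltonian vector fields, and consider
a lift $\zeta$ of a horizontal curve to $T^*G$ such that
\begin{equation}\label{Elift}
\dot\zeta=\dot x\,\vec h_1+\dot y\,\vec h_2 .
\end{equation}
The momenta $p_3,\dots,p_6$ are constant along $\zeta$, because $h_1,h_2$
do not involve the $z_i$. Since
$\vec h_2h_1=-\vec h_1h_2=\partial_yh_1$, we also have
\begin{equation}\label{EQ}
\dot h_1=-Q\dot y,\qquad \dot h_2=Q\dot x,\qquad\text{where}\quad
Q(x,y)=p_3+p_4x+p_5y+\tfrac12p_6x^2 .
\end{equation}

\subsection{The Abnormal Curves}

\begin{df}\label{Dabnormal}
A horizontal curve is abnormal if it has a nowhere zero, absolutely
continuous lift to $D^\perp=\{h_1=h_2=0\}$ whose derivative is square
integrable and lies in the kernel of the restriction of the symplectic form
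to $D^\perp$.
\end{df}

The tangent space $\ker dh_1\cap\ker dh_2$ of $D^\perp$ has the span of
$\vec h_1,\vec h_2$ as its symplectic orthogonal. So, for a lift in
$D^\perp$, the kernel condition is exactly \eqref{Elift}.

\begin{prop}\label{Pabnormal}
A smooth horizontal curve lying over the parabola is abnormal.
\end{prop}

\begin{proof}
Choose $p_3,\dots,p_6$ so that $Q=y-f(x)$, and then the initial values of
$p_x,p_y$ so that $h_1=h_2=0$. Equation \eqref{Elift} is linear in the
momenta, so it has a solution with these data over the whole curve. As
$Q=0$ along the curve, \eqref{EQ} shows that this lift stays in $D^\perp$.
It is nowhere zero because $p_5=1$.
\end{proof}

\subsection{The Normal Curves}

\begin{df}\label{Dnormal}
A curve is normal if it lifts to a trajectory of the Hamiltonian
$H=\frac12(h_1^2+h_2^2)$.
\end{df}

Such a trajectory solves \eqref{Elift}, with $\dot x=h_1$ and
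$\dot y=h_2$. Its speed $c=\sqrt{2H}$ is constant.

\begin{prop}\label{Pnormal}
No nonconstant normal curve lies over the parabola.
\end{prop}

\begin{proof}
For such a curve, \eqref{EQ} gives $\ddot y=Q(x,f(x))\,\dot x$. Integrating,
$\dot y=R(x)$ for some polynomial $R$. Since also $\dot y=f'(x)\dot x$,
\[
c^2=\bigl(1+f'(x)^2\bigr)\,\dot x^2
   =\bigl(1+f'(x)^2\bigr)\bigl(c^2-R(x)^2\bigr).
\]
This holds on an interval of values of $x$, so it is an identity of
polynomials. But $1+f'^2$ has degree two, and cannot divide the nonzero
constant $c^2$.
\end{proof}

\section{Strictly abnormal minimizers in $G$}

The following statement is Theorem 3.2 of \cite{GK}, with the last sentence
added.

\begin{theorem}\label{Tmain}
Let $\lambda_5,\lambda_6$ be nonzero constants, and let $\lambda_4(t)$ solve
\begin{equation}\label{Eode}
\dot\lambda_4^{\,2}\,(\lambda_4^2+\lambda_5^2)=\lambda_5^2\lambda_6^2 .
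\end{equation}
Let $q(t)$ be the curve in $G$ which starts at the identity and satisfies
\[
\dot q=\frac{\dot\lambda_4}{\lambda_6}\,e_1
      -\frac{\lambda_4\dot\lambda_4}{\lambda_5\lambda_6}\,e_2 .
\]
Then $q$ is a strictly abnormal minimizer, and it is not normal in any Lie
subgroup $K$ of $G$, for the structure induced on $D\cap TK$.
Every arc of $q$ of length at most $\frac14|\lambda_5/\lambda_6|$ is, up to
parameterization, the only shortest horizontal path between its endpoints.
\end{theorem}

\begin{proof}
We have $\lambda_4=\lambda_4(0)+\lambda_6x$ and
$\lambda_5\dot y=-\lambda_4\dot x$. Hence $q$ lies over the parabola
\[
y=f(x)=-\frac{\lambda_4(0)}{\lambda_5}\,x-\frac{\lambda_6}{2\lambda_5}\,x^2 .
\]
By \eqref{Eode}, $q$ has unit speed and $\dot\lambda_4$ never vanishes. So
$\dot\lambda_4$ has a fixed sign, $q$ is smooth, and $x$ is strictly
monotone. By Propositions \ref{Pabnormal} and \ref{Pnormal}, $q$ is
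strictly abnormal.

If $q$ is a horizontal curve of $K$, then the Lie algebra of $K$ contains
$e_1+f'(x)e_2$ for two different values of $f'(x)$. It thus contains $e_1$
and $e_2$, which generate $\g$. So $K=G$, where $q$ is not normal.

Finally, $(y-f(x))^2dx$ has integral zero along any arc of $q$. By Lemma
\ref{Lconstraint}, the same holds along every horizontal curve with the
same endpoints as that arc. A horizontal curve is determined by its initial
point and its projection, and has the same length as its projection. The
next proposition, with $\kappa=|\lambda_6/\lambda_5|$, therefore gives the
last assertion of the theorem. In particular $q$ is a minimizer.
\end{proof}

\begin{prop}\label{Pplane}
Let $f\in C^2(\R)$ satisfy $|f''|\le\kappa$, and let $\Gamma$ be an arc of
its graph, of length $L$, with $\kappa L\le\frac14$. Suppose that a plane
curve of length $\ell\le L$ joins the endpoints of $\Gamma$ and satisfies
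$\int(y-f(x))^2dx=0$. Then $\ell=L$, and the curve is $\Gamma$ up to
parameterization.
\end{prop}

\begin{proof}
Parameterize the curve by arclength on $[0,\ell]$, starting from the left
endpoint of $\Gamma$. Along the curve put
\[
P=y-f(x),\qquad w=\sqrt{1+f'(x)^2},\qquad
u=(\dot x,\dot y)-\frac{(1,f'(x))}{w}.
\]
Thus $P$ vanishes at both ends, and $u$ is the difference of two unit
vectors. Its first component is $\dot x-1/w$, and $u\cdot(-f',1)=\dot P$.
So, almost everywhere,
\begin{equation}\label{Epoint}
\frac1w-\dot x\le|u|,\qquad |\dot P|\le w|u|,\qquad
\frac{|u|^2}2=1-\frac{\dot x+f'\dot y}{w}=1-w\dot x-\frac{f'}{w}\dot P .
\end{equation}
Let $M=\max|P|$, $m=\min w$ and $W=\max w$, all taken along the curve.
Since $m\ge1$ and $|\dot w|\le\kappa$, we have
$W\le m+\kappa\ell\le\frac54m$. Below, integrals are in $dt$ over
$[0,\ell]$, and $\|\cdot\|$ is the $L^2$ norm.

Integrate the identity in \eqref{Epoint}, the last term by parts. As
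$\int w\dot x=L$ and $(f'/w)'=f''/w^3$, we get
\begin{equation}\label{E1}
\frac{\|u\|^2}2=\ell-L+\int\frac{f''}{w^3}\,P\dot x
\le\frac{\kappa\ell M}{m^3}\le\frac{M}{4m^2}.
\end{equation}
The hypothesis $\int P^2\dot x=0$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{E2}
\frac{\|P\|^2}{W}\le\int P^2\Bigl(\frac1w-\dot x\Bigr)\le M\|P\|\,\|u\|,
\qquad\text{so}\qquad \|P\|\le WM\|u\| .
\end{equation}
The function $P^2/2$ goes from $0$ to $M^2/2$ and back to $0$, so by
Cauchy--Schwarz again
\begin{equation}\label{E3}
M^2\le\int|P\dot P|\le W\|P\|\,\|u\| .
\end{equation}
Combining \eqref{E3}, \eqref{E2} and \eqref{E1}, in this order,
\[
M^2\le W^2M\|u\|^2\le\frac{W^2}{2m^2}\,M^2\le\frac{25}{32}\,M^2 .
\]
Hence $M=0$, and the curve lies on the graph. Now \eqref{E1} gives $u=0$
and $\ell=L$. So $\dot x=1/w>0$, and the curve runs once through $\Gamma$.
\end{proof}

\noindent{\bf Remarks}
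\begin{enumerate}
\item
We also recover Proposition 3.3 of \cite{GK}: a curve of $G$ which is both
normal and abnormal has constant $\dot x,\dot y$. Indeed, if the curve is
not constant, \eqref{EQ} applied to its abnormal lift puts its projection in
the zero set of a nonzero polynomial $Q$. That set is a line, two parallel
lines or a parabola $y=f(x)$. Proposition \ref{Pnormal} excludes the
parabola, and a smooth curve of constant speed in a line has constant
velocity.

\item
We took $G$ simply connected, as is usual. For another connected group with
Lie algebra $\g$, the arguments on lifts and subgroups are unchanged. A
sufficiently short arc and its shorter competitors lift to the universal
cover with common endpoints. So the theorem still holds, with a possibly
smaller bound on the length.
\end{enumerate}

\end{document}
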